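\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\dN}{\mathbb{N}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\trel}{{\rm t}_{\textsc{rel}}}
\newcommand{\tmix}{{\rm t}_{\textsc{mix}}}
\newcommand{\tsep}{{\rm t}_{\textsc{sep}}}
\newcommand{\tcov}{{\rm t}_{\textsc{cov}}}
\newcommand{\dtv}{{\rm d}_{\textsc{tv}}}
\newcommand{\ARW}{{\rm ARW}}
\newcommand{\IDLA}{{\rm IDLA}}
\newcommand{\Var}{{\rm Var}}

\title{Total-variation cutoff for Activated Random Walks\\ on arbitrary networks}
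\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the driven-dissipative Activated Random Walks chain at a fixed sleep rate. We prove that total-variation cutoff occurs whenever the product condition holds with one logarithm to spare, with no assumption of symmetry, reversibility or dimension, and for any insertion law. The cutoff is located at the stationary mean of an explicit functional of the configuration. We also show that the stationary density is asymptotically deterministic, uniformly over all finite networks. The cutoff criterion covers: (i) all connected graphs that leak through a bounded number of edges, (ii) all vertex-transitive graphs with a sink, and (iii) Euclidean balls and their unions in any dimension $d\ge2$. The main ingredient is a sharp-threshold inequality of Kahn--Kalai--Linial type for the odometer, which we prove by tracking the influence of each particle during stabilization.
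\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

In the \emph{Activated Random Walks} (\ARW) model, particles wander independently, fall asleep at rate $\lambda$ when left alone, and wake up when they receive a visit. Since the work of Rolla and Sidoravicius \cite{RS}, it has been a central testing ground for the theory of \emph{self-organized criticality}; see the survey \cite{Rolla}. Its driven-dissipative version takes place on a finite network: particles are dropped one by one, the system relaxes completely between insertions, and mass leaks out through the boundary. Levine and Liang \cite{LL} and Levine and Silvestri \cite{LS} predicted that on large domains of $\dZ^d$, this Markov chain settles at a deterministic density, and forgets its initial state abruptly once it has received enough mass. The latter phenomenon is known as a \emph{cutoff}.

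In \emph{separation distance}, Bristiel and Salez \cite{BS} characterized cutoff on all networks: it occurs if and only if the relaxation time $\trel$ is negligible compared to the mixing time. This is the \emph{product condition}. However, separation is blind to the sleep rate. It is governed by the fully occupied configuration, and reduces exactly to \emph{Internal Diffusion Limited Aggregation} (\IDLA), which is the case $\lambda=\infty$. The predictions concern typical configurations, hence \emph{total-variation distance}, and total-variation cutoff at a fixed sleep rate was left open in \cite{BS}.

Hoffman, Johnson, Junge and Meisel \cite{HJJM} have since established it on intervals of $\dZ$. They rely on the one-dimensional density theorem of Hoffman, Johnson and Junge \cite{HJJ}; see also \cite{Forien,Hockey}. The stationary density is also known to concentrate on the complete graph \cite{JMT,JKM}, and a law of large numbers for a related mean-field model appears in \cite{RRS}. Each of those concentration results is tied to a particular geometry.

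We show here that neither phenomenon depends on the geometry. The stationary density concentrates on every large network, and total-variation cutoff occurs along any sequence of networks $(V_n)_{n\ge1}$, with any insertion laws, provided that
\begin{eqnarray}
\label{logprod}
\trel^{(n)}\left(1+\log|V_n|\right) & = & o\left(\tmix^{(n)}\right).
\end{eqnarray}

\subsection{Setup}

\paragraph{Network.} Let $V$ be a finite set of sites, $K$ a sub-stochastic matrix on $V$, and $\nu$ a probability measure on $V$. A \emph{$K$-walk} steps from $x$ to $y$ with probability $K(x,y)$, and dies with the remaining probability. We assume that it dies almost surely from any starting point, so that the Green's function $\cG:=\sum_{n\ge0}K^n$ is finite. The probabilities of visiting $z$ when starting from $x$ and from $\nu$ are respectively
\begin{eqnarray*}
H_z(x)\ :=\ \frac{\cG(x,z)}{\cG(z,z)}, & \qquad & p(z)\ :=\ \sum_{x\in V}\nu(x)H_z(x).
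\end{eqnarray*}
Our only other assumption is that $p(z)>0$ for all $z\in V$. Throughout, $\dN=\{0,1,2,\ldots\}$.

\paragraph{The $\ARW(K,\lambda,\nu)$ chain.} Fix $\lambda\in(0,\infty)$ and set $q:=\lambda/(1+\lambda)$. Active particles take $K$-walk steps at unit rate. An active particle that is alone on its site falls asleep at rate $\lambda$, and then stays put until another particle arrives there. When all activity has ceased, the configuration is \emph{stable}, and we identify it with its set of occupied sites $\eta\subseteq V$. One transition of the chain inserts an active particle according to $\nu$ and stabilizes. We write $P$ for the transition matrix, $\pi$ for its unique stationary law, and $(\eta_t)_{t\ge0}$ for the chain started from $\eta_0=\emptyset$.

We will use two results of Levine and Liang \cite{LL}. First, stabilizing any configuration with at least one active particle per site produces an \emph{exact sample} from $\pi$. In particular, $\pi$ does not depend on $\nu$. Second, the worst-case total-variation distance satisfies
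\begin{eqnarray}
\label{LLbound}
\dtv(t)\ :=\ \max_{\eta\subseteq V}\left\|P^t(\eta,\cdot)-\pi\right\|_{\textsc{tv}} & \le & \PP\left(\IDLA\textrm{ with $t$ particles fails to fill }V\right).
\end{eqnarray}

\paragraph{Time-scales.} The \emph{mixing time} is $\tmix(\varepsilon):=\min\{t\in\dN\colon\dtv(t)\le\varepsilon\}$, and $\tmix:=\tmix(1/2)$. A sequence of chains has a \emph{cutoff} if $\tmix^{(n)}(\varepsilon)/\tmix^{(n)}\to1$ for all $\varepsilon\in(0,1)$. By \cite[Theorem 1]{BS}, the relaxation time is $\trel=1/\min_zp(z)$, and the reader may take this as a definition. We need two more single-particle statistics, $\rr$ and $\tcov$, defined by
\begin{eqnarray*}
\rr\ :=\ \max_{z\in V}\frac{1}{p(z)}\sum_{x\in V}H_z(x), & \qquad & \sum_{z\in V}e^{-\tcov\, p(z)}\ =\ \frac1e.
\end{eqnarray*}
The first comes from \cite{BS}, and equals $|V|$ when $\nu$ is uniform. The second is the coupon-collector bound on the number of independent walks needed to cover $V$. Clearly,
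\begin{eqnarray}
\label{cov}
1\le\trel\le\tcov\le\trel(1+\log|V|), & \qquad & \sum_{z\in V}e^{-k\tcov\, p(z)}\le e^{-k}\quad\textrm{for all }k\ge1.
\end{eqnarray}

\subsection{Main results}

Mixing turns out to be controlled by a single functional of the configuration, which we call its \emph{load}:
\begin{eqnarray*}
\Theta(\eta)\ :=\ \max_{z\in V}\Theta_z(\eta), & \textrm{ where } & \Theta_z(\eta)\ :=\ \frac{1}{p(z)}\sum_{x\in\eta}H_z(x).
\end{eqnarray*}
A particle sleeping at $x$ withholds a visit that it would have paid to $z$ with probability $H_z(x)$, while each insertion supplies such a visit with probability $p(z)$. Thus, $\Theta(\eta)$ is the number of insertions needed to account for $\eta$ from the viewpoint of every site. Note that $0\le\Theta\le\Theta(V)=\rr$.

\paragraph{Mixing profile.} Our first result identifies the distance to equilibrium with the stationary tail of the load, up to an error that does not depend on the sleep rate.

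\begin{theorem}[Mixing profile]\label{th:profile}
For $k\ge1$, set $w_k:=6\sqrt{k\rr\tcov}+14k\tcov$. Then for all $t\in\dN$,
\begin{eqnarray*}
\pi\left(\Theta>t+w_k\right)-2e^{-k}\ \le & \dtv(t) & \le\ \pi\left(\Theta>t-w_k\right)+8e^{-k}.
\end{eqnarray*}
\end{theorem}

\paragraph{Sharp thresholds.} When $\tcov\ll\rr$, cutoff is therefore a matter of concentration under $\pi$. Our second result is the tool that provides it. It concerns the \emph{odometer} $u_m\in\dN^V$, which counts the steps taken from each site (fatal steps included) during the transitions $\eta_0\to\cdots\to\eta_m$.

Write $L_x\in\dN^V$ for the numbers of visits paid to each site by a $K$-walk started from $x$. Given $m\ge1$ and $\delta\in(0,1/4]$, let $L^{m,\delta}\in\dN^V$ count the visits of the following \emph{sprinkling} of independent $K$-walks: $\lceil\delta m\rceil$ walks start from $\nu$, and $X_x+X'_x$ walks start from each site $x$, where the variables $X_x,X_x'$ are i.i.d. with $\PP(X_x\ge j)=\delta^j$ for $j\in\dN$. We take $L^{m,\delta}$ independent of $u_m$.

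\begin{theorem}[Sharp-threshold inequality]\label{th:sharp}
Let $F\colon\dN^V\to[0,1]$ be non-decreasing, and let $\ell>0$ be such that $\EE[F(v+L_x)]\le F(v)+e^{-\ell}$ for all $v\in\dN^V$ and $x\in V$. Then,
\begin{eqnarray*}
\PP\left(F(u_m)=1\right)\,\PP\left(F(u_m+L^{m,\delta})=0\right)^2 & \le & \frac{56}{q\,\delta^2\,\ell^{1/6}}.
\end{eqnarray*}
\end{theorem}

In words, if no single walk has much influence, then a small sprinkling turns a plausible event into a very likely one. On product spaces, this is the principle of Kahn, Kalai and Linial \cite{KKL}; see also \cite{FK}. The odometer is indeed a function of independent instructions. However, it is not monotone in the jump instructions, and those can be arbitrarily more numerous than the particles, so the classical theory does not apply directly. We instead charge each random choice to the particle that makes it. The network then disappears from the estimates.

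\paragraph{Self-organization.} Our third result is a law of large numbers that holds uniformly over all networks. From now on, $c:=1/31$, and $C$ denotes a universal constant whose value may change from line to line. We set $\kappa:=\rr/\tcov$, and we let $\eta_\infty$ denote a sample from $\pi$.

\begin{theorem}[Concentration of the load and of the density]\label{th:conc}
If $\kappa\ge2$, then
\begin{eqnarray}
\label{conc:load}
\EE_\pi\big|\Theta-\EE_\pi[\Theta]\big| & \le & \frac{C\,\rr}{q\,(\log\kappa)^c}.
\end{eqnarray}
Moreover, on any network with $|V|\ge2$ and uniform insertions, we have for all $t\in\dN\cup\{\infty\}$,
\begin{eqnarray}
\label{conc:density}
\EE\Big||\eta_t|-\EE|\eta_t|\Big| & \le & \frac{C\,|V|}{q\,(\log|V|)^c}.
\end{eqnarray}
\end{theorem}

Since $\pi$ does not depend on $\nu$, the case $t=\infty$ of (\ref{conc:density}) applies to every \ARW\ chain.

\paragraph{Window and cutoff.} Combining Theorems \ref{th:profile} and \ref{th:conc} leads to our main result.

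\begin{theorem}[Total-variation cutoff]\label{th:cutoff}
We always have $q\rr\le\EE_\pi[\Theta]\le\rr$. If $\kappa\ge2$, then for all $\varepsilon\in(0,1)$,
\begin{eqnarray*}
\big|\tmix(\varepsilon)-\EE_\pi[\Theta]\big| & \le & \frac{C\,\rr}{q\,\varepsilon(1-\varepsilon)\,(\log\kappa)^c}.
\end{eqnarray*}
In particular, any sequence of $\ARW(K_n,\lambda_n,\nu_n)$ chains with $\inf_n\lambda_n>0$ and $\kappa^{(n)}\to\infty$ has a total-variation cutoff, located at the mean stationary load. The condition $\kappa^{(n)}\to\infty$ holds whenever $\tcov^{(n)}=o(\tmix^{(n)})$, hence whenever (\ref{logprod}) does.
\end{theorem}

\subsection{Examples}

The hypothesis of Theorem \ref{th:cutoff} can be checked for all insertion laws at once. Indeed, choosing a minimizer of $p$ in the definition of $\rr$ and using (\ref{cov}), we find
\begin{eqnarray}
\label{basin}
\kappa\ \ge\ \frac{\cB}{1+\log|V|}, & \textrm{ where } & \cB\ :=\ \min_{z\in V}\sum_{x\in V}H_z(x).
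\end{eqnarray}
In the three corollaries below, the laws $\nu_n$ are arbitrary (subject to $p>0$), and $\inf_n\lambda_n>0$.

\paragraph{Arbitrary graphs with a small leak.} Take any connected graph on $V$, join between $1$ and $D$ of its vertices to an extra vertex called the \emph{sink}, and let $K$ be simple random walk killed at the sink. Lemma \ref{lm:leak} below shows that $\cB\ge|V|^{2^{-D}}/(5D)$. We thus obtain cutoff with no hypothesis on the graph besides connectedness.

\begin{corollary}[Cutoff on all connected graphs]\label{co:leak}
Fix $D\ge1$. For each $n$, let $K_n$ be obtained as above from any connected graph on $n$ vertices. Then the $\ARW(K_n,\lambda_n,\nu_n)$ chains have a total-variation cutoff.
\end{corollary}

\paragraph{Vertex-transitive graphs with a sink.} Consider a connected vertex-transitive graph on $n+1$ vertices, and two distinct vertices $z,o$. By \cite[Proposition 3]{Aldous}, simple random walk started from the uniform law hits $z$ before $o$ with probability $1/2$. Killing the walk at $o$ therefore gives $\cB=(n+1)/2$, whatever the degree. This yields the total-variation counterpart of \cite[Corollary 2]{BS}.

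\begin{corollary}[Cutoff on all transitive graphs]
For each $n$, let $K_n$ be simple random walk on any connected vertex-transitive graph with $n+1$ vertices, killed at one vertex. Then the $\ARW(K_n,\lambda_n,\nu_n)$ chains have a total-variation cutoff.
\end{corollary}

\paragraph{Euclidean domains.} Fix $d\ge2$, and let $K$ be simple random walk killed upon leaving the ball $V=\{x\in\dZ^d\colon|x|<r\}$, with $r$ large. By symmetry, $\sum_xH_z(x)$ is the mean life-time from $z$ divided by $\cG(z,z)$. The mean life-time from $x$ is at least $r^2-|x|^2$, by optional stopping. After one step towards the origin, this is at least of order $r$, even if the walk starts next to the boundary. Since $\cG(z,z)=O(\log r)$ (see \cite{LawlerLimic}), we get $\cB=\Omega(r/\log r)$. Hitting probabilities increase with the domain, so the same bound holds for any union of translates of $V$.

\begin{corollary}[Cutoff on Euclidean domains]
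Fix $d\ge2$. Let $V_n\subseteq\dZ^d$ be a finite union of lattice balls of radius at least $(\log|V_n|)^2$, with $|V_n|\to\infty$, and let $K_n$ be simple random walk killed outside $V_n$. Then the $\ARW(K_n,\lambda_n,\nu_n)$ chains have a total-variation cutoff.
\end{corollary}

\subsection{Comparison with separation distance}

By \cite[Proposition 1]{BS}, the right-hand side of (\ref{LLbound}) is exactly the separation distance. Applying Lemma \ref{lm:mart} below with $q=1$, we deduce that the separation mixing time is $\tsep=\rr+o(\rr)$ when $\kappa\to\infty$. In this regime, separation cutoff thus occurs at the \emph{maximum} of the load, and total-variation cutoff at its \emph{mean}.

Unlike the criterion of \cite{BS}, ours is not an equivalence. It leaves out the coupon-collector regime where $\trel\ll\tmix=O(\tcov)$, which contains the non-amenable and wheel-like examples of \cite{BS}. We expect the product condition to suffice there too, but do not prove it. We also do not relate $\EE_\pi[\Theta]$ to the critical density of an infinite graph, and we have not tried to optimize the exponent $c$.

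\section{Proofs}

Section \ref{sec:moves} breaks the dynamics into elementary moves and records their basic properties. Section \ref{sec:one} contains two martingale inequalities, which form the core of the paper. Theorems \ref{th:profile}--\ref{th:cutoff} are then proved in order in Sections \ref{sec:profile}--\ref{sec:cutoff}.

\subsection{Reduction to elementary moves}
\label{sec:moves}

A \emph{state} consists of an odometer in $\dN^V$ and finitely many particles. Each particle has a \emph{status}: it is \emph{unborn}, \emph{dead}, or else \emph{waiting at $x$}, \emph{asleep at $x$} or \emph{leaving $x$} for some $x\in V$. At most one particle is asleep at each site. A particle that is neither asleep nor dead can make a \emph{move}, as follows.
\begin{itemize}
\item \emph{Birth.} An unborn particle starts waiting at a $\nu$-distributed site.
\item \emph{Service.} If the particle is waiting at $x$, then the particle asleep at $x$, if any, switches to leaving $x$. We call this operation a \emph{kick}. The served particle then falls asleep at $x$ with probability $q$, and switches to leaving $x$ otherwise.
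\item \emph{Departure.} If the particle is leaving $x$, then the odometer at $x$ increases by $1$. The particle then starts waiting at $y$ with probability $K(x,y)$, and dies with the remaining probability.
\end{itemize}
We write $\sigma\preceq\sigma'$ if $\sigma'$ can be obtained from $\sigma$ by kicks, odometer increments, and additions of particles. We write $\sigma+\xi$ for the state $\sigma$ with an extra collection $\xi$ of unborn, waiting or leaving particles, and $\sigma^{-i}$ for the state $\sigma$ with particle $i$ erased. Neither operation changes the odometer.

The moves from a given state $\sigma$ can be generated from independent \emph{stacks} of instructions. The $k$-th birth goes to $J_\star(k)$, the $k$-th departure from $x$ goes to $J_x(k)$, and the $k$-th service at $x$ results in sleep if a Bernoulli$(q)$ variable $B_x(k)$ equals $1$. Suppose that $\sigma$ has $m$ unborn particles and, at each site $x$, has $w(x)$ waiting, $s(x)$ sleeping and $l(x)$ leaving particles. Set $B_x(0):=s(x)$, and define for $v\in\dN^V$ and $k\in\dN$,
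\begin{eqnarray*}
a_v(x) & := & w(x)+\#\{j\le m\colon J_\star(j)=x\}+\sum_{y\in V}\#\{j\le v(y)\colon J_y(j)=x\},\\
e_x(k) & := & l(x)+s(x)+k-B_x(k).
\end{eqnarray*}
Thus $a_v(x)$ is the number of particles that $x$ must serve if the departure counts are $v$, and $e_x(k)$ is the number of particles that it emits if it serves $k$ of them. Both maps are non-decreasing. Call $v$ \emph{admissible} if $v(x)\ge e_x(a_v(x))$ for all $x\in V$. The following is the usual least action principle \cite{RS,BL}.

\begin{lemma}[Least action]\label{lm:least}
Almost surely, whatever the order of the moves, all particles end up asleep or dead. The vector $v$ of departure counts is the smallest admissible vector, and the final configuration is $\{x\colon B_x(a_v(x))=1\}$. For fixed stacks, the final odometer $U(\sigma)$ is a non-decreasing function of $\sigma$.
\end{lemma}
\begin{proof}
Admissible vectors exist: let all particles, sleeping ones included, follow the jump instructions until they die. By induction and monotonicity of $a$ and $e$, the departure counts along any sequence of moves never exceed an admissible vector. So the sequence is finite. When no move is left, the counts satisfy $v(x)=e_x(a_v(x))$, so they are themselves admissible, and $x$ is occupied if and only if $B_x(a_v(x))=1$. Finally, kicks and additions of particles can only increase $a$ and $e$.
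\end{proof}

The site-wise representation of \ARW\ \cite{RS,Rolla} obeys the same description. There, a site that receives $k\ge1$ active particles retains one if and only if a sleep instruction immediately precedes the jump instruction that would empty it, and those events are independent with probability $q$. Consequently, starting from particles asleep on $\eta$ and $m$ unborn ones, the final configuration has law $P^m(\eta,\cdot)$. When $\eta=\emptyset$, the final odometer and configuration have the joint law of $(u_m,\eta_m)$. The construction also makes sense for $q=1$ and $q=0$, where it gives \IDLA\ and independent $K$-walks.

For a collection $\xi$ of unborn, waiting or leaving particles, let $L(\xi)$ count the visits of independent $K$-walks started from their locations, or from $\nu$ for the unborn ones. The next lemma compares a system containing $\xi$ with one from which $\xi$ is forced out at the start. Part (ii) is close in spirit to the street-sweeper lemma of \cite{HJJM}.

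\begin{lemma}[Forcing particles out]\label{lm:force}\
\begin{enumerate}[(i)]
\item If $\sigma$ has no sleeping particle, then $U(\sigma+\xi)$ is stochastically dominated by the sum of independent copies of $U(\sigma)$ and $L(\xi)$.
\item Let $t\le T$, and let $\xi$ consist of $T-t$ unborn particles. There is a coupling of $(u_T,\eta_T)$ with $L=L(\xi)$ such that for all $\eta\subseteq V$,
\begin{eqnarray*}
\left\|P^t(\eta,\cdot)-P^T(\eta,\cdot)\right\|_{\textsc{tv}} & \le & \PP\left(\exists z\in V\colon u_T(z)\le L(z)\right).
\end{eqnarray*}
\end{enumerate}
\end{lemma}
\begin{proof}
Let the particles of $\xi$ follow the stacks until they die, ignoring the outcomes of their services and kicking nobody. At each site $x$, they use $L(x)$ departures and $\widetilde L(x)$ services, where $L(x)-\widetilde L(x)$ is the number of particles of $\xi$ initially leaving $x$. The unused instructions form new stacks with the original law, independent of $L$. Let $a',e'$ refer to $\sigma$ with the new stacks, and $a,e$ to $\sigma+\xi$ with the old ones. Then
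\begin{eqnarray}
\label{shift}
a_{L+v}\ =\ \widetilde L+a'_v, & \qquad & e_x(\widetilde L(x)+k)\ =\ L(x)+e'_x(k)\quad\textrm{for all }k\ge1.
\end{eqnarray}
If $\sigma$ has no sleeping particle, the second relation holds with ``$\le$'' for $k=0$. So $L+v$ is admissible for $\sigma+\xi$ whenever $v$ is admissible for $\sigma$, and (i) follows.

For (ii), let $\sigma$ consist of particles asleep on $\eta$ and $t$ unborn ones. Here $\widetilde L=L$. Let $v$ be the departure counts for $\sigma$ with the new stacks. With the old stacks, let $u^\eta$ be those for $\sigma+\xi$, and $u_T$ those for $T$ unborn particles alone. By monotonicity and the previous paragraph, $u^\eta\ge u_T$ and $L+v\ge u_T$.

Suppose that $u_T>L$ everywhere. Any vector $L+v'\ge u_T$ then satisfies $a_{L+v'}\ge a_{u_T}\ge u_T>L$, that is, $a'_{v'}\ge1$ everywhere. By (\ref{shift}), such a vector $L+v'$ is admissible for $\sigma+\xi$ if and only if $v'$ is admissible for $\sigma$. Applying this to $v'=v$ and to $v'=u^\eta-L$ gives $u^\eta=L+v$. The last service at each site then uses the same instruction in both systems, so the final configurations coincide. Their laws are $P^t(\eta,\cdot)$ and $P^T(\eta,\cdot)$.
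\end{proof}

We next relate the odometer to the load. We use a martingale built from the Green's function, a familiar device for \IDLA\ \cite{JLS}. For $v\in\dN^V$, write
\begin{eqnarray*}
\overline v(z) & := & \frac{v(z)}{p(z)\,\cG(z,z)}.
\end{eqnarray*}

\begin{lemma}[Odometer and load]\label{lm:mart}
For any $q\in[0,1]$, $m\in\dN$ and $k\ge1$, with probability at least $1-2e^{-k}$,
\begin{eqnarray}
\label{balance}
\max_{z\in V}\big|\overline{u}_m(z)+\Theta_z(\eta_m)-m\big| & \le & 2\sqrt{mk\tcov}+k\tcov.
\end{eqnarray}
Moreover, for all $x\in V$, $m\ge1$ and $\delta\in(0,1/4]$,
\begin{eqnarray}
\label{sprinkle}
\EE\Big[\max_{z}\overline{L}_x(z)\Big]\le4\tcov, & \quad & \PP\Big(\max_{z}\overline{L}^{m,\delta}(z)>2\lceil\delta m\rceil+8\delta\rr+2\tcov\Big)\le\frac1e.
\end{eqnarray}
\end{lemma}
\begin{proof}
Fix $z\in V$ and $\alpha\in(-\infty,1)$, and set $\theta:=\alpha/(1-\alpha)>-1$ and $G:=\cG(z,z)\ge1$. Give weight $1+\theta H_z(x)$ to a particle located at $x$, weight $1+\theta p(z)$ to an unborn one, and weight $1$ to a dead one. Since $KH_z=H_z-G^{-1}{\bf 1}_{\{z\}}$, every move preserves the mean weight, except that a departure from $z$ multiplies it by $1-\alpha/G$. Hence the product of all weights, divided by $(1-\alpha/G)^{u(z)}$ where $u$ is the current odometer, is a positive martingale.

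We have $(1-\alpha/G)^{-1}\ge e^{\alpha/G}$, and $1+\theta h\ge(1+\theta)^h\ge e^{\alpha h}$ for $h\in[0,1]$. Start from a zero odometer, $m$ unborn particles, and further particles at $x_1,\ldots,x_j$. By Fatou's lemma, the final odometer $u$ and configuration $\eta$ satisfy
\begin{eqnarray}
\label{mgf}
\EE\left[e^{\alpha Z}\right]\ \le\ e^{\theta mp(z)}\prod_{i=1}^j\left(1+\theta H_z(x_i)\right), & \textrm{ where } & Z:=p(z)\left(\overline u(z)+\Theta_z(\eta)\right).
\end{eqnarray}
First take $j=0$, and assume that $\mu:=mp(z)>0$, the case $m=0$ being trivial. Markov's inequality with $\alpha=1-\sqrt{\mu/b}$ gives the bound $e^{-(\sqrt b-\sqrt\mu)^2}$ for $\PP(Z\ge b)$ when $b>\mu$, and for $\PP(Z\le b)$ when $0<b<\mu$. Thus $|\sqrt Z-\sqrt\mu|\le\sqrt{k\tcov p(z)}$ except with probability $2e^{-k\tcov p(z)}$. A union bound and (\ref{cov}) yield (\ref{balance}).

Now take $q=0$ and $\alpha=1/2$, so that $\theta=1$. For a single walk, (\ref{mgf}) and (\ref{cov}) give $\PP(\max_z\overline L_x(z)>2k\tcov)\le2e^{-k}$ for all $k\ge1$. Integrating proves the first part of (\ref{sprinkle}). Finally, for $h\in[0,1]$ we have $\EE[(1+h)^{X_x}]=\frac{1-\delta}{1-\delta-\delta h}\le e^{2\delta h}$, so (\ref{mgf}) gives
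\begin{eqnarray*}
\EE\left[e^{p(z)\overline L^{m,\delta}(z)/2}\right] & \le & e^{p(z)(\lceil\delta m\rceil+4\delta\rr)}.
\end{eqnarray*}
The second part of (\ref{sprinkle}) follows from Markov's inequality and a union bound.
\end{proof}

\subsection{Entropy and variance}
\label{sec:one}

Fix $M\ge1$, and let $\sigma_0$ consist of $M$ unborn particles labelled $1,\ldots,M$, with zero odometer. Define $(\sigma_n)_{n\ge0}$ by always moving the particle of smallest label among those that can move. The process is eventually constant. We write $\sigma_\infty$ for its limit and $(\cF_n)_{n\ge0}$ for its natural filtration. The elementary moves were designed to have the following two properties, for each particle $i$.
\begin{enumerate}
\item[(P1)] If another particle moves at step $n$, then $\sigma_{n+1}^{-i}$ is obtained from $\sigma_n^{-i}$ by the same move, with the same outcome.
\item[(P2)] If $i$ moves at step $n$, then $\sigma_{n+1}^{-i}$ is $\cF_n$-measurable, and $\sigma_n^{-i}\preceq\sigma_{n+1}^{-i}$.
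\end{enumerate}
Indeed, the law of the new status of a moving particle never depends on the others. Its effect on the rest of the state is at most a kick or an odometer increment, and does not depend on the outcome.

Call a bounded function $h$ of the state \emph{harmonic} if it ignores labels and dead particles, and if its mean is preserved by every move from every state. Its \emph{total influence} is
\begin{eqnarray*}
I(h) & := & \sum_{i=1}^M\left(h(\sigma_0)-h(\sigma_0^{-i})\right)\ =\ M\left(h(\sigma_0)-h(\sigma_0^{-1})\right).
\end{eqnarray*}
Let $\Omega$ be the set of the $2|V|$ statuses ``waiting at $x$'' and ``leaving $x$'', which we call \emph{types}.

Our first inequality is modelled on the modified log-Sobolev inequalities for independent variables \cite[Chapter 6]{BLM}. It involves the non-negative, jointly convex function $\Phi(a,b):=a\log(a/b)-a+b$, with $\Phi(0,b):=b$. If $Z\ge0$ is bounded with mean $a$, and if $b>0$ or $a=0$, then
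\begin{eqnarray}
\label{pythagoras}
\EE\left[\Phi(Z,b)\right] & = & \EE\left[\Phi(Z,a)\right]+\Phi(a,b).
\end{eqnarray}

\begin{lemma}[Entropy inequality]\label{lm:entropy}
Let $(h_\omega)_{\omega\in\Omega}$ and $\Lambda$ be non-negative harmonic functions, and let $A\ge1$. Assume that
\begin{enumerate}[(a)]
\item $\sum_\omega|h_\omega(\sigma')-h_\omega(\sigma)|\le\Lambda(\sigma')-\Lambda(\sigma)$ whenever $\sigma\preceq\sigma'$;
\item $h_\omega(\sigma)\le Ah_\omega(\sigma^{-i})$ for every state $\sigma$, particle $i$ and type $\omega$.
\end{enumerate}
Then for all $n\in\dN$,
\begin{eqnarray*}
\sum_{\omega\in\Omega}\EE\left[\Phi\left(h_\omega(\sigma_n),h_\omega(\sigma_0)\right)\right] & \le & A\,I(\Lambda).
\end{eqnarray*}
\end{lemma}
\begin{proof}
Since $\partial_b\Phi=1-a/b$, we have
\begin{eqnarray}
\label{lip}
|\Phi(a,b')-\Phi(a,b)|\ \le\ A|b'-b| & \textrm{ whenever } & b,b'\ge a/A.
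\end{eqnarray}
Fix a particle $i$, and consider the potential
\begin{eqnarray*}
\Psi_n & := & A\left(\Lambda(\sigma_n)-\Lambda(\sigma_n^{-i})\right)-\sum_{\omega}\Phi\left(h_\omega(\sigma_n),h_\omega(\sigma_n^{-i})\right).
\end{eqnarray*}
It is non-negative, by (a), (b) and (\ref{lip}) with $b'=a$. If another particle moves at step $n$, then (P1) shows that $\Lambda$ and the $h_\omega$ have centered increments along both $\sigma_n$ and $\sigma_n^{-i}$. Jensen's inequality then gives $\EE[\Psi_{n+1}|\cF_n]\le\Psi_n$.

Suppose now that $i$ moves at step $n$. Write $a_\omega:=h_\omega(\sigma_n)$, $b_\omega:=h_\omega(\sigma_n^{-i})$ and $b'_\omega:=h_\omega(\sigma_{n+1}^{-i})$. By (P2), $b'_\omega$ is $\cF_n$-measurable. By (b), we have $a_\omega\le Ab_\omega$, and also $a_\omega=\EE[h_\omega(\sigma_{n+1})|\cF_n]\le Ab'_\omega$. Set
\begin{eqnarray*}
D_n & := & \sum_\omega\EE\left[\Phi\left(h_\omega(\sigma_{n+1}),h_\omega(\sigma_n)\right)\big|\cF_n\right].
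\end{eqnarray*}
Using (\ref{pythagoras}), and then (\ref{lip}), (P2) and (a), we obtain
\begin{eqnarray*}
\sum_\omega\EE\left[\Phi\left(h_\omega(\sigma_{n+1}),b'_\omega\right)\big|\cF_n\right] & = & D_n+\sum_\omega\Phi(a_\omega,b'_\omega)\\
& \ge & D_n+\sum_\omega\Phi(a_\omega,b_\omega)-A\left(\Lambda(\sigma_{n+1}^{-i})-\Lambda(\sigma_n^{-i})\right).
\end{eqnarray*}
Since $\Lambda$ is harmonic, this says that $\EE[\Psi_{n+1}|\cF_n]\le\Psi_n-D_n$. Combining the two cases,
\begin{eqnarray*}
\EE\Big[\sum_{n\ge0}D_n{\bf 1}_{\{i\textrm{ moves at step }n\}}\Big] & \le & \Psi_0\ \le\ A\left(\Lambda(\sigma_0)-\Lambda(\sigma_0^{-i})\right).
\end{eqnarray*}
Summing over $i$ gives $\sum_n\EE[D_n]\le AI(\Lambda)$. By (\ref{pythagoras}), the quantity to be bounded equals $\EE[D_0+\cdots+D_{n-1}]$, so we are done.
\end{proof}

Our second inequality says that a monotone harmonic function barely fluctuates as long as no extra particle could change it much. Write $\nabla_\omega f(\sigma):=f(\sigma+\omega)-f(\sigma)$.

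\begin{lemma}[Variance inequality]\label{lm:variance}
Let $f$ be a non-decreasing harmonic function with values in $[0,1]$, let $\beta\in(0,1]$, and set $N:=\inf\{n\colon\max_{\omega\in\Omega}\nabla_\omega f(\sigma_n)>\beta\}\in\dN\cup\{\infty\}$. Then,
\begin{eqnarray*}
\EE\left[\left(f(\sigma_N)-f(\sigma_0)\right)^2\right] & \le & 10\sqrt\beta\,I(f).
\end{eqnarray*}
\end{lemma}
\begin{proof}
Fix a particle $i$, and set $Y_n:=f(\sigma_n)-f(\sigma_n^{-i})\in[0,1]$. For a harmonic function $h$, let
\begin{eqnarray*}
Q_n(h) & := & \Var\left(h(\sigma_{n+1})|\cF_n\right){\bf 1}_{\{i\textrm{ moves at step }n\}}.
\end{eqnarray*}
It suffices to prove that $\EE[\sum_{n<N}Q_n(f)]\le10\sqrt\beta\,Y_0$, and to sum over $i$.

By (P1) and (P2), $Y$ is a supermartingale, and $\Var(Y_{n+1}|\cF_n)=Q_n(f)$ when $i$ moves. For $b>0$, the function $\psi(y):=b^2-(b-y)_+^2$ is concave and non-decreasing, with $0\le\psi(y)\le2by$ for $y\ge0$. So $\psi(Y)$ is a non-negative supermartingale. Call step $n$ \emph{$b$-small} if $Y_{n+1}\le b$ for all possible outcomes. At such a step, $\EE[\psi(Y_{n+1})|\cF_n]\le\psi(Y_n)-Q_n(f)$. Therefore,
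\begin{eqnarray}
\label{small}
\EE\Big[\sum_{n\ge0}Q_n(f){\bf 1}_{\{\textrm{step $n$ is $b$-small}\}}\Big] & \le & 2bY_0.
\end{eqnarray}
Let $R$ be the first time $n<N$ at which $i$ moves and $Y_n>\sqrt\beta$, with $R=\infty$ if there is none. The maximal inequality gives $\PP(R<\infty)\le Y_0/\sqrt\beta$.

\emph{Before time $R$.} We claim that $f(\sigma_{n+1})\le f(\sigma_n)+\beta$ whenever $i$ moves at a step $n<N$. If $i$ falls asleep or dies, then $\sigma_{n+1}$ is the smallest possible outcome for $\preceq$, so $f(\sigma_{n+1})\le f(\sigma_n)$. Otherwise, the new status of $i$ is a type $\omega$. Every outcome of the move of $i$ in the state $\sigma_n+\omega$ then consists of $\sigma_{n+1}$ and one more particle, up to labels. Hence $f(\sigma_{n+1})\le f(\sigma_n+\omega)\le f(\sigma_n)+\beta$, as claimed. Together with (P2), this shows that all moves of $i$ before $R\wedge N$ are $2\sqrt\beta$-small. By (\ref{small}),
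\begin{eqnarray*}
\EE\Big[\sum_{n<R\wedge N}Q_n(f)\Big] & \le & 4\sqrt\beta\,Y_0.
\end{eqnarray*}

\emph{From time $R$ on.} Condition on $\cF_R$, on the event $\{R<\infty\}$. Let $\xi$ be a single particle with the status of $i$ at time $R$, and set $f^+(\sigma):=f(\sigma+\xi)$. This is again a non-decreasing harmonic function with values in $[0,1]$. Since $\sigma_R^{-i}+\xi=\sigma_R$ up to labels, and $R<N$, we have
\begin{eqnarray*}
f^+(\sigma_R)-f^+(\sigma_R^{-i}) & = & f^+(\sigma_R)-f(\sigma_R)\ \le\ \beta.
\end{eqnarray*}
(If $\xi$ is unborn, the last difference is an average of the $\nabla_\omega f(\sigma_R)$.) The argument for (\ref{small}), applied to $f^+$ from time $R$ with $b=1$, thus gives $\EE[\sum_{n\ge R}Q_n(f^+)|\cF_R]\le2\beta$. On the other hand, $((f^+-f)(\sigma_n))_{n\ge R}$ is a martingale with values in $[0,1]$ and initial value at most $\beta$, so $\EE[\sum_{n\ge R}Q_n(f^+-f)|\cF_R]\le\beta$. As $Q_n(f)\le2Q_n(f^+)+2Q_n(f^+-f)$, we conclude that
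\begin{eqnarray*}
\EE\Big[\sum_{n\ge R}Q_n(f)\Big] & \le & 6\beta\,\PP(R<\infty)\ \le\ 6\sqrt\beta\,Y_0.
\end{eqnarray*}
Adding the two contributions completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:profile}}
\label{sec:profile}

Fix $k\ge1$, and set
\begin{eqnarray}
\label{def:T}
T & := & \lceil2\rr+7k\tcov\rceil\ \le\ 2\rr+8k\tcov.
\end{eqnarray}
For $m\le T$, the right-hand side of (\ref{balance}) is at most $\Delta:=2\sqrt{Tk\tcov}+k\tcov$. Note that $2\Delta<w_k$. Also, $\Delta\le T/2+3k\tcov$, so that $T-\Delta>\rr$.

\paragraph{Lower bound.} We may assume that $t\le\rr$, since otherwise $\pi(\Theta>t+w_k)=0$. By (\ref{balance}), we have $\Theta(\eta_t)\le t+\Delta$ with probability at least $1-2e^{-k}$. Comparing the masses of $\{\Theta>t+w_k\}$ under $\pi$ and $P^t(\emptyset,\cdot)$ gives the claim.

\paragraph{Upper bound.} Apply (\ref{balance}) with $q=1$ and $m=T$. With probability at least $1-2e^{-k}$, the \IDLA\ odometer satisfies $\overline u_T\ge T-\Delta-\rr>0$ everywhere, so all sites are occupied. By (\ref{LLbound}),
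\begin{eqnarray}
\label{mixed}
\dtv(T) & \le & 2e^{-k}.
\end{eqnarray}
This settles the case $t\ge T$. For $t<T$, use the coupling of Lemma \ref{lm:force}(ii). Apply (\ref{balance}) to $(u_T,\eta_T)$, and also to $L$, which is the case $q=0$, $m=T-t$. With probability at least $1-4e^{-k}$, we have for all $z\in V$,
\begin{eqnarray*}
\overline u_T(z)-\overline L(z) & \ge & \left(T-\Theta(\eta_T)-\Delta\right)-\left(T-t+\Delta\right)\ >\ t-w_k-\Theta(\eta_T).
\end{eqnarray*}
Hence $\dtv(t)\le\dtv(T)+4e^{-k}+\PP(\Theta(\eta_T)>t-w_k)$. Two applications of (\ref{mixed}) finish the proof.\qed

\subsection{Proof of Theorem \ref{th:sharp}}
\label{sec:sharp}

We follow the conditional probability of the event of interest during stabilization, while a small reserve of particles is kept aside. By Lemma \ref{lm:variance}, this martingale can only fluctuate once some type has become likely to be pivotal. Each type is initially very unlikely to be pivotal, so this requires much entropy, which Lemma \ref{lm:entropy} rules out. On the hypercube, influence inequalities were derived from entropy by Falik and Samorodnitsky \cite{FS}, and from the pathwise analysis of a martingale by Eldan and Gross \cite{EG}.

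We may assume that $\ell\ge5$, as the bound is trivial otherwise. Set $\beta:=\ell^{-1/3}$ and $j:=\lceil\delta m\rceil$. Fix $M\in\{m+1,\ldots,m+j\}$ and $r\in[\delta/2,\delta]$. We will average over those two parameters at the end.

\paragraph{Pivotal types.} The \emph{reserve} $X$ consists of $X_\omega$ particles of each type $\omega\in\Omega$, where the $X_\omega$ are i.i.d. with $\PP(X_\omega\ge k)=r^k$. Let $W$ be uniform on $(0,1)$, and take $X$, $W$ and the stacks independent. Say that a state $\sigma$ \emph{succeeds} if $F(U(\sigma+X))\ge W$, and define its random set of \emph{pivotal} types by
\begin{eqnarray*}
\cP(\sigma) & := & \{\omega\in\Omega\colon\sigma+\omega\textrm{ succeeds but $\sigma$ does not}\}.
\end{eqnarray*}
Say that $\sigma$ is \emph{tame} if it does not succeed and $|\cP(\sigma)|\le\sqrt\ell$. We introduce the functions
\begin{eqnarray*}
f(\sigma) & := & \PP\left(\sigma\textrm{ succeeds}\right),\\
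g(\sigma) & := & \PP\big(|\cP(\sigma)|>\sqrt\ell\big),\\
h_\omega(\sigma) & := & \PP\left(\omega\in\cP(\sigma),\ \sigma\textrm{ is tame}\right),\\
\Lambda(\sigma) & := & \EE\big[|\cP(\sigma)|{\bf 1}_{\{\sigma\textrm{ is tame}\}}+2\sqrt\ell\,{\bf 1}_{\{\sigma\textrm{ is not tame}\}}\big].
\end{eqnarray*}
A move of a particle of $\sigma$ can be performed first in all the states $\sigma+\xi$ simultaneously, using the same instruction. By Lemma \ref{lm:least}, all those functions are therefore harmonic, and $f$ is non-decreasing. By construction,
\begin{eqnarray}
\label{sandwich}
h_\omega\ \le & \nabla_\omega f & \le\ h_\omega+g.
\end{eqnarray}
Lemma \ref{lm:force}(i), applied to $\sigma_0+X$ and one particle of type $\omega$, together with the assumption on $F$, gives
\begin{eqnarray}
\label{initial}
h_\omega(\sigma_0) & \le & \nabla_\omega f(\sigma_0)\ \le\ e^{-\ell}.
\end{eqnarray}

\paragraph{Hypotheses of Lemma \ref{lm:entropy}.} Let $\sigma\preceq\sigma'$, and use the same $X$, $W$ and stacks for both states. If $\sigma'$ is tame, then so is $\sigma$, and $\cP(\sigma)\subseteq\cP(\sigma')$. The number of types $\omega$ for which the events defining $h_\omega(\sigma)$ and $h_\omega(\sigma')$ disagree is therefore:
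\begin{itemize}
\item $|\cP(\sigma')|-|\cP(\sigma)|$ if both states are tame;
\item $|\cP(\sigma)|$, which is at most $2\sqrt\ell-|\cP(\sigma)|$, if only $\sigma$ is tame;
\item $0$ if neither is tame.
\end{itemize}
Taking expectations proves (a).

For (b), note that $\PP(X=\xi+\omega')=r\,\PP(X=\xi)$ for all $\xi$ and all types $\omega'$. Hence $h_\omega(\sigma+\omega')\le h_\omega(\sigma)/r$. By harmonicity, the same bound holds for the addition of an unborn particle. Finally, suppose that $\sigma$ has no particle asleep at $x$, and let $\omega'$ be the type ``waiting at $x$''. Serving the extra particle of $\sigma+\omega'$ produces $\sigma$ with a particle asleep at $x$, with probability $q$. By harmonicity, adding a sleeping particle thus multiplies $h_\omega$ by at most $1/(qr)$. So (b) holds with $A:=2/(q\delta)$.

\paragraph{No type becomes likely to be pivotal.} Let $N$ be as in Lemma \ref{lm:variance}. If $N<\infty$, then by (\ref{sandwich}), either $g(\sigma_N)>\beta/2$ or $h_\omega(\sigma_N)>\beta/2$ for some $\omega$. In the latter case, (\ref{initial}) and $\ell\ge5$ imply
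\begin{eqnarray*}
\Phi\left(h_\omega(\sigma_N),h_\omega(\sigma_0)\right) & \ge & \frac\beta2\left(\ell+\log\frac{\beta}{2e}\right)\ \ge\ \frac{\beta\ell}4.
\end{eqnarray*}
Apply Doob's maximal inequality to the martingale $g(\sigma_n)$ and to each of the submartingales $\Phi(h_\omega(\sigma_n),h_\omega(\sigma_0))$. With Lemma \ref{lm:entropy}, this gives
\begin{eqnarray*}
\PP(N<\infty) & \le & \frac{2g(\sigma_0)}{\beta}+\frac{8I(\Lambda)}{q\delta\beta\ell}.
\end{eqnarray*}
On the event $\{N=\infty,f(\sigma_\infty)=1\}$, we have $f(\sigma_N)-f(\sigma_0)=1-f(\sigma_0)$. So by Lemma \ref{lm:variance},
\begin{eqnarray}
\label{main}
\PP\left(f(\sigma_\infty)=1\right)\left(1-f(\sigma_0)\right)^2 & \le & \frac{2g(\sigma_0)}{\beta}+\frac{8I(\Lambda)}{q\delta\beta\ell}+10\sqrt\beta\,I(f).
\end{eqnarray}
The odometer of $\sigma_\infty$ has the law of $u_M$, which dominates $u_m$. Hence $\PP(f(\sigma_\infty)=1)\ge\PP(F(u_m)=1)$. Moreover, since $M\le m+j$ and $r\le\delta$, Lemma \ref{lm:force}(i) shows that $U(\sigma_0+X)$ is stochastically dominated by $u_m+L^{m,\delta}$. Hence $1-f(\sigma_0)\ge\PP(F(u_m+L^{m,\delta})=0)$. For every $M$ and $r$, the right-hand side of (\ref{main}) is thus an upper bound on the quantity in Theorem \ref{th:sharp}.

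\paragraph{Averaging.} Choose $M$ and $r$ uniformly and independently in their ranges. For fixed $r$, the differences $I(f)/M$ telescope as $M$ varies, and so do the differences $I(\Lambda)/M$. We have $(m+j)/j\le2/\delta$, $0\le f\le1$ and $0\le\Lambda\le2\sqrt\ell$. So the averages of $I(f)$ and $I(\Lambda)$ are at most $2/\delta$ and $4\sqrt\ell/\delta$.

To handle $g$, observe that for any bounded non-decreasing $\varphi\colon\dN\to\dR$,
\begin{eqnarray*}
\frac{d}{dr}\EE[\varphi(X_\omega)] & = & \sum_{k\ge0}(k+1)r^k\left(\varphi(k+1)-\varphi(k)\right)\ \ge\ \EE\left[\varphi(X_\omega+1)-\varphi(X_\omega)\right].
\end{eqnarray*}
Summing over the coordinates of $X$, we get $\frac{d}{dr}f(\sigma_0)\ge\EE|\cP(\sigma_0)|\ge\sqrt\ell\,g(\sigma_0)$ for fixed $M$. So the average of $g(\sigma_0)$ is at most $2/(\delta\sqrt\ell)$. Recalling that $\beta=\ell^{-1/3}$, the average of the right-hand side of (\ref{main}) is at most
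\begin{eqnarray*}
\left(\frac4\delta+\frac{32}{q\delta^2}+\frac{20}{\delta}\right)\ell^{-1/6} & \le & \frac{56}{q\,\delta^2\,\ell^{1/6}},
\end{eqnarray*}
which proves the theorem.\qed

\subsection{Proof of Theorem \ref{th:conc}}
\label{sec:conc}

We first turn Theorem \ref{th:sharp} into a concentration inequality.

\begin{lemma}[Concentration of monotone statistics]\label{lm:conc}
Let $S\colon\dN^V\to\dR$ be non-decreasing, and let $\|\cdot\|\colon\dN^V\to[0,\infty)$ satisfy $S(v+v')\le S(v)+\|v'\|$ for all $v,v'$. Let $m\ge1$, $\delta\in(0,1/4]$ and $b>0$ be such that
\begin{eqnarray*}
\max_{x\in V}\EE\|L_x\|\ \le\ b\,e^{-\delta^{-30}} & \textrm{ and } & \PP\big(\|L^{m,\delta}\|\le b\big)\ \ge\ \frac12.
\end{eqnarray*}
Then some deterministic interval of length $2b$ contains $S(u_m)$ with probability at least $1-14\delta/q$.
\end{lemma}
\begin{proof}
Given $s\in\dR$, apply Theorem \ref{th:sharp} to $F:=\min\{1,(S-s-b)_+/b\}$, with $\ell=\delta^{-30}$. Since $u_m$ and $L^{m,\delta}$ are independent, we obtain
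\begin{eqnarray*}
\PP\left(S(u_m)\ge s+2b\right)\PP\left(S(u_m)\le s\right)^2 & \le & \frac{224\,\delta^3}{q}.
\end{eqnarray*}
So for every $s$, one of the two probabilities is at most $\gamma:=7\delta/q$. We may assume that $\gamma<1$, and set $s_0:=\inf\{s\colon\PP(S(u_m)\le s)>\gamma\}$. Then $\PP(S(u_m)<s_0)\le\gamma$, and letting $s$ decrease to $s_0$ gives $\PP(S(u_m)>s_0+2b)\le\gamma$.
\end{proof}

\begin{proof}[Proof of (\ref{conc:load})]
Since $0\le\Theta\le\rr$, we may assume that $\kappa$ exceeds a large universal constant. Set $\delta:=(\frac12\log\kappa)^{-1/30}$ and $k:=\log\kappa$, and define $T$ by (\ref{def:T}). Then $T\le3\rr$ and $w_k\le\delta\rr$. We apply Lemma \ref{lm:conc} with $m:=T$, $b:=15\delta\rr$, and
\begin{eqnarray*}
S(v)\ :=\ \min_{z\in V}\overline v(z), & \qquad & \|v\|\ :=\ \max_{z\in V}\overline v(z).
\end{eqnarray*}
Its hypotheses follow from (\ref{sprinkle}), because $e^{-\delta^{-30}}=\kappa^{-1/2}$ and $1\le\tcov=\rr/\kappa$. By (\ref{balance}), we have $|S(u_T)+\Theta(\eta_T)-T|\le w_k$ with probability at least $1-2/\kappa$. By (\ref{mixed}), the law of $\eta_T$ is within $2/\kappa$ of $\pi$. Hence some interval of length $32\delta\rr$ contains $\Theta$ with $\pi$-probability at least $1-14\delta/q-4/\kappa$. It follows that $\EE_\pi|\Theta-\EE_\pi[\Theta]|\le C\delta\rr/q$, as desired.
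\end{proof}

\begin{proof}[Proof of (\ref{conc:density})]
We may assume that $|V|$ is large. Set $\delta:=(\frac12\log|V|)^{-1/30}$ and $m:=\lceil|V|\log(1/\delta)\rceil$. Enlarge the network by a new site $o$, which receives all the steps that used to be fatal, and from which every step is fatal. This does not affect the process on $V$, and we keep writing $\eta_t$ for the configuration on $V$. Since $o$ retains at most one particle,
\begin{eqnarray}
\label{count}
t-|\eta_t|-1\ \le & u_t(o) & \le\ t-|\eta_t|.
\end{eqnarray}
For $1\le t\le m$, apply Lemma \ref{lm:conc} to $u_t$, with $S(v)=\|v\|:=v(o)$ and $b:=10\delta m$. Each walk visits $o$ exactly once. So $\|L_x\|=1\le b|V|^{-1/2}$ and $\EE\|L^{t,\delta}\|\le b/2$, and the hypotheses hold. As $0\le|\eta_t|\le|V|$, we deduce that
\begin{eqnarray*}
\EE\Big||\eta_t|-\EE|\eta_t|\Big| & \le & \frac{C\delta\log(1/\delta)|V|}{q}\ \le\ \frac{C|V|}{q(\log|V|)^c}.
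\end{eqnarray*}
It remains to treat $m<t\le\infty$. For $s\le t<\infty$, Lemma \ref{lm:force}(i) shows that $u_t(o)$ is stochastically dominated by $u_s(o)+t-s$. By (\ref{count}), $|\eta_t|$ then stochastically dominates $|\eta_s|-1$, and this extends to $t=\infty$.

In the other direction, the expected number of sites that receive none of the first $m$ insertions is at most $|V|e^{-m/|V|}\le\delta|V|$. Adding one particle at each of them and stabilizing yields an exact sample from $\pi$. Thus, for $m<t\le\infty$,
\begin{eqnarray*}
\EE|\eta_t| & \le & \EE|\eta_\infty|+1\ \le\ \EE|\eta_m|+\delta|V|+1.
\end{eqnarray*}
Under a coupling such that $|\eta_t|\ge|\eta_m|-1$, we therefore have $\EE\big||\eta_t|-|\eta_m|\big|\le\delta|V|+3$. The claim now follows from the case $t=m$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cutoff} and Corollary \ref{co:leak}}
\label{sec:cutoff}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
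We first recall the weak-stabilization argument of Stauffer and Taggi \cite{ST}. Fix $x\in V$, and sample $\pi$ by stabilizing one active particle per site, in the usual \ARW\ dynamics. By the Abelian property, we may hold one particle at $x$ until no other is active. It then falls asleep before moving with probability $q$. Hence $\pi(x\in\eta)\ge q$, and $\EE_\pi[\Theta]\ge\max_z\EE_\pi[\Theta_z]\ge q\rr$.

Assume now that $\kappa\ge2$, and set $\gamma:=\min(\varepsilon,1-\varepsilon)/3$ and $k:=\log(8/\gamma)$. By (\ref{conc:load}) and Markov's inequality,
\begin{eqnarray*}
\pi\left(\big|\Theta-\EE_\pi[\Theta]\big|\ge b\right)\ \le\ \gamma, & \textrm{ where } & b\ :=\ \frac{C\rr}{q\gamma(\log\kappa)^c}.
\end{eqnarray*}
Theorem \ref{th:profile} then gives $\dtv(t)\le2\gamma<\varepsilon$ for $t\ge\EE_\pi[\Theta]+b+w_k$, and $\dtv(t)\ge1-2\gamma>\varepsilon$ for $t\le\EE_\pi[\Theta]-b-w_k$. Since $1\le w_k\le20k\rr/\sqrt\kappa$, the estimate on $\tmix(\varepsilon)$ follows. Together with $\EE_\pi[\Theta]\ge q\rr$, it implies cutoff when $\kappa\to\infty$ and $q$ stays away from $0$.

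Finally, (\ref{mixed}) with $k=2$ shows that $\tmix\le2\rr+16\tcov$. So $\tcov=o(\tmix)$ forces $\kappa\to\infty$, and (\ref{logprod}) implies $\tcov=o(\tmix)$ by (\ref{cov}).
\end{proof}

In view of (\ref{basin}), Corollary \ref{co:leak} follows from the next estimate.

\begin{lemma}[Hitting probabilities with a small leak]\label{lm:leak}
Consider a connected graph on $V$, with between $1$ and $D$ vertices joined to a sink. Then simple random walk killed at the sink satisfies $\cB\ge|V|^{2^{-D}}/(5D)$.
\end{lemma}
\begin{proof}
Fix $z\in V$, and write $h:=H_z$ and $s:=\sum_xh(x)\ge1$. Set $a_j:=(5Ds)^{1-2^j}$, so that $a_0=1$ and $a_{j+1}=a_j^2/(5Ds)$. Choose $j\in\{0,\ldots,D\}$ such that no neighbor $y$ of the sink has $h(y)\in[a_{j+1},a_j)$.

The function $h$ is harmonic on $V\setminus\{z\}$ and vanishes at the sink. For $0<a\le a_j$, summing its Laplacian over $\{y\in V\colon h(y)<a\}$ gives
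\begin{eqnarray*}
\sum_{\substack{x,y\in V,\ x\sim y\\ h(y)<a\le h(x)}}\left(h(x)-h(y)\right) & = & \sum_{\substack{y\sim\textrm{sink}\\ h(y)<a}}h(y)\ \le\ Da_{j+1}.
\end{eqnarray*}
So $h$ drops by at most $Da_{j+1}$ along any edge within $V$ that crosses a level $a\le a_j$.

Suppose that $h(y)<a_j/2$ for some $y\in V$. A simple path from $z$ to $y$ within $V$ crosses all levels in $[a_j/2,a_j]$. It thus contains at least $a_j/(2Da_{j+1})$ vertices at which $h\ge a_j/2$. This gives $s\ge a_j^2/(4Da_{j+1})=5s/4$, which is absurd. Hence $h\ge a_j/2\ge a_D/2$ on $V$. It follows that $2s\ge|V|(5Ds)^{1-2^D}$, and therefore $(5Ds)^{2^D}\ge|V|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~Aldous. Hitting times for random walks on vertex-transitive graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 106, 1989.

\bibitem{BL} B.~Bond and L.~Levine. Abelian networks I. Foundations and examples. \emph{SIAM J. Discrete Math.}, 30, 2016.

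\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{BS} A.~Bristiel and J.~Salez. Separation cutoff for activated random walks. \emph{Ann. Appl. Probab.}, 34(6):5211--5227, 2024. Numbering follows arXiv:2209.03274.

\bibitem{EG} R.~Eldan and R.~Gross. Concentration on the Boolean hypercube via pathwise stochastic analysis. \emph{Invent. Math.}, 230, 2022.

\bibitem{FS} D.~Falik and A.~Samorodnitsky. Edge-isoperimetric inequalities and influences. \emph{Combin. Probab. Comput.}, 16, 2007.

\bibitem{Forien} N.~Forien. A new proof of superadditivity and of the density conjecture for Activated Random Walks on the line. Preprint, 2025.

\bibitem{FK} E.~Friedgut and G.~Kalai. Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.}, 124, 1996.

\bibitem{HJJ} C.~Hoffman, T.~Johnson, and M.~Junge. The density conjecture for activated random walk. arXiv:2406.01731, 2024.

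\bibitem{Hockey} C.~Hoffman, T.~Johnson, and M.~Junge. The hockey-stick conjecture for activated random walk. arXiv:2411.02541, 2024.

\bibitem{HJJM} C.~Hoffman, T.~Johnson, M.~Junge, and J.~Meisel. Cutoff for activated random walk. arXiv:2501.17938, 2025.

\bibitem{JMT} A.~A. J\'arai, C.~M\"onch, and L.~Taggi. The number of particles in activated random walk on the complete graph. arXiv:2304.10169, 2023.

\bibitem{JLS} D.~Jerison, L.~Levine, and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.}, 25, 2012.

\bibitem{JKM} M.~Junge, H.~Kaufman, and J.~Meisel. Scaling limit and density conjecture for activated random walk on the complete graph. arXiv:2604.04747, 2026.

\bibitem{KKL} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In \emph{29th Annual Symposium on Foundations of Computer Science}, 1988.

\bibitem{LawlerLimic} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

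\bibitem{LL} L.~Levine and F.~Liang. Exact sampling and fast mixing of activated random walk. \emph{Electron. J. Probab.}, 29, article 184, 2024.

\bibitem{LS} L.~Levine and V.~Silvestri. Universality conjectures for activated random walk. \emph{Probab. Surv.}, 21:1--27, 2024.

\bibitem{RRS} B.~R\'ath, J.~Richey, and M.~Sal\'anki. Law of large numbers for activated random walk on villages. arXiv:2605.06887, 2026.

\bibitem{Rolla} L.~T. Rolla. Activated random walks on $\dZ^d$. \emph{Probab. Surv.}, 17:478--544, 2020.

\bibitem{RS} L.~T. Rolla and V.~Sidoravicius. Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\dZ$. \emph{Invent. Math.}, 188, 2012.

\bibitem{ST} A.~Stauffer and L.~Taggi. Critical density of activated random walks on transitive graphs. \emph{Ann. Probab.}, 46, 2018.

\end{thebibliography}
\end{document}
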